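\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\E{\mathbf{E}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\df}{df}

\title{Linear Smoothers With Exponential Weighting\\ in Random Design Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the aggregation of $M$ linear smoothers in regression with random design and bounded responses, when the smoothers and the aggregate are computed from the same $n$ observations. For local averaging smoothers, including the nearest neighbor, moving window and partitioning estimates, we show that a corrected exponential weighting attains the risk of the best smoother up to a term of order $\log(M)/n$. This is the optimal rate for $M$ fixed functions, so using the data twice costs only a constant factor. For general smoothers with bounded operator norms we lose at most an additional factor $\sqrt{\log n}$. For kernel ridge regression we obtain an oracle inequality over a half-line of smoothing parameters, with leading constant one and a logarithmic remainder term. No assumption on the regression function or on the form of the noise is needed.
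\end{abstract}

\section{Introduction and main results}

Let $(X_i,Y_i)$, $i=1,\ldots,N$, be independent and identically distributed pairs with values in $\mathcal{X}\times[0,1]$, where $\mathcal X$ is a measurable space. We write them as
\begin{equation}\label{model}
Y_i=\mu(X_i)+\xi_i,\qquad \mu(x)=\E[Y_i\mid X_i=x].
\end{equation}
The first $n=N-1\ge2$ pairs are observed, and the last one is a test point. Their distribution is unknown. In particular, the noise may depend on the design in an arbitrary way. The quality of an estimate $\hat\mu$ is measured by
\[
R(\hat\mu)=\E[\hat\mu(X_N)-\mu(X_N)]^2 .
\]

We are given a family of linear smoothers
\begin{equation}\label{smoothers}
\hat\mu^h(x)=b^h(x)+\sum_{l=1}^nW_l^h(x)Y_l,\qquad h\in\cH .
\end{equation}
Here $b^h$ and $W^h_l$ are measurable functions of $x,X_1,\ldots,X_n$, and $\hat\mu^h$ does not depend on the order of the observations. Unless stated otherwise, $\cH$ has $M\ge2$ elements. The oracle risk is
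\[
R^{\cH}=\min_{h\in\cH}R(\hat\mu^h).
\]
Each smoother in this minimum uses all $n$ observations. The problem is to find, from the same observations, an estimate whose risk exceeds $R^\cH$ by as little as possible.

It is convenient to describe the smoothers by matrices. Fix the design $X_1,\ldots,X_N$, and let $y\in[0,1]^N$ be a vector of responses.

\begin{definition}
A map $v:[0,1]^N\to\mathbb R^N$ is called a leave-one-out vector if, for every $i$, the component $v_i(y)$ does not depend on $y_i$.
\end{definition}

Denote by $\hat y^h_i$ the value at $X_i$ of the smoother $h$ computed from the other $n$ pairs. Then
\[
\hat y^h=A^hy+b^h
\]
is a leave-one-out vector, i.e., the $N\times N$ matrix $A^h$ has zero diagonal. Below, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, $\|\cdot\|_1$ is the $l_1$-norm, and $A_{\cdot i}$ is the $i$-th column of $A$. The letters $C,c,K$ stand for positive absolute constants; $C$ may change from line to line.

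We have two main examples in mind.

\bigskip
\noindent\textbf{Local averaging.} Suppose that $b^h=0$ and that the weights $W_l^h$ are nonnegative with sum at most one. Suppose also that the column sums of $A^h$ are at most $\gamma\ge1$, which is a form of Stone's condition \cite{St}. By the Schur test,
\begin{equation}\label{local}
\|A^h\|\le\sqrt\gamma,\qquad \|A^h_{\cdot i}\|^2\le\|A^h_{\cdot i}\|_1\le\gamma .
\end{equation}
For the cell averages over a fixed partition, and for mixtures of such estimates, $\gamma=1$. For the $k$ nearest neighbor estimate in $\mathbb R^d$, when ties have probability zero, $\gamma$ depends only on $d$. Indeed, a point is among the $k$ nearest neighbors of at most $\gamma_dk$ other points \cite[Corollary~6.1]{GKKW}.

For the average over the closed ball of radius $h$ around $x\in\mathbb R^d$, with $0/0=0$, one may take $\gamma=5^d$. To see this, split the ball around $X_i$ into at most $5^d$ cells of diameter at most $h$. If a cell contains $m$ design points $X_l$ with $l\ne i$, then each of them has at least $m$ neighbors. So the cell contributes at most one to the $i$-th column sum.

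\bigskip
\noindent\textbf{Kernel ridge regression.} Let $k$ be a positive semidefinite kernel on $\mathcal X$ with $k(x,x)\le1$, and let $\|\cdot\|_k$ be the norm in its reproducing kernel Hilbert space. Put
\begin{equation}\label{ridge}
\hat\mu^\lambda=\arg\min_{\varphi}\Bigl\{\sum_{l=1}^n[Y_l-\varphi(X_l)]^2+\lambda\|\varphi\|_k^2\Bigr\},\qquad\lambda\ge1 .
\end{equation}
If the sum of squares is divided by $n$, this range becomes $[1/n,\infty)$. Let $\Gamma$ be the Gram matrix of all $N$ design points, and set
\[
H=\Gamma(\Gamma+\lambda I)^{-1},\qquad D=I-\diag(H),\qquad \df(\lambda)=\operatorname{tr}H .
\]
The standard leave-one-out formula (see, e.g., \cite{W}) reads
\[
y-\hat y^\lambda=D^{-1}(I-H)y,\qquad\text{that is,}\qquad A^\lambda=D^{-1}[H-\diag(H)].
\]
We have $0\le H\le I$, and the concavity of $t/(t+\lambda)$ gives $H_{ii}\le1/(1+\lambda)\le1/2$. Hence
\begin{equation}\label{ridgenorm}
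\|A^\lambda\|\le2,\qquad\|A^\lambda_{\cdot i}\|^2\le4H_{ii}(1-H_{ii})\le\min(1,4/\lambda).
\end{equation}

\medskip

When the design is fixed and the noise is white and Gaussian with known level, aggregation without sample splitting is well understood. For ordered smoothers, Kneip \cite{K} obtained a remainder term proportional to the square root of the oracle risk. Leung and Barron \cite{LB} and Dalalyan and Salmon \cite{DS} combined unbiased risk estimates with exponential weights. Chernousova, Golubev and Krymova \cite{CGK} added prior weights built from the increments of the degrees of freedom, and replaced the square root by a logarithm. Bellec and Yang \cite{BY} removed this logarithm. Bellec \cite{B} asked whether the dependence between the estimates and the data raises the price of aggregation. He gave the following answer in this model (see \cite{P} for convex and linear aggregation).

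\begin{theorem}[\cite{B}]\label{thB}
Let $Y\sim\mathcal N(\theta,\sigma^2I)$, and let $\hat\theta^h$, $h\in\cH$, be affine functions of $Y$ whose linear parts have norms at most one. There is an estimate $\tilde\theta$ such that for all $\theta$
\[
\E\|\tilde\theta-\theta\|^2\le\min_{h\in\cH}\E\|\hat\theta^h-\theta\|^2+60\sigma^2\log M .
\]
\end{theorem}

This bound concerns the error at the observed design points. In the model \eqref{model}, results of the same accuracy are known for functions that do not depend on the data. The optimal remainder term is then of order $\min\{1,\log(M)/n\}$; see \cite{T,Ca,Au,LR}. Recently H{\o}gsgaard, Rebeschini and Wegel proved the next theorem by means of a deterministic leave-one-out inequality. Related inequalities for other losses are studied in \cite{QX,GQ}.

\begin{theorem}[\cite{HRW}]\label{thH}
Let $\mu^h:\mathcal X\to[0,1]$, $h\in\cH$, be fixed functions. Let $\tilde\mu$ be their average with weights proportional to $\exp\{-\sum_{l\le n}[Y_l-\mu^h(X_l)]^2/\beta\}$, where $\beta\ge4$. Then
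\[
R(\tilde\mu)\le\min_{h\in\cH}R(\mu^h)+\frac{\beta\log M}{n+1}.
\]
\end{theorem}

To apply such a result to \eqref{smoothers}, one has to hold out $m$ observations. The remainder term becomes $\log(M)/m$, and the oracle is computed from only $n-m$ observations. The oracle is weakened in the same way in the inequalities for multi-fold cross-validation \cite{VDL} and for aggregated hold-out \cite{MAL}. If $R^\cH$ behaves like a power of $n$, the best choice of $m$ leaves a loss of order $\sqrt{R^\cH\log(M)/n}$, as in Kneip's inequality. For leave-one-out selection among local averaging estimates, the inequalities with leading constant one in \cite[Chapter~8]{GKKW} and \cite{Az} have remainder terms of order $\sqrt{\log(M)/n}$. This often exceeds the oracle risk itself. For ridge regression, cross-validation is known to be asymptotically optimal under random matrix assumptions on the design \cite{HMRT}.

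Thus, as far as we know, Bellec's question has remained open for random design, even for the nearest neighbor estimates. Our aim is to answer it by carrying the method of \cite{LB,CGK} over to the model \eqref{model}.

The role of the unbiased risk estimate is played by $L^h(y)=\|y-\hat y^h\|^2$. Given positive prior weights $\pi^h$ with sum one and a temperature $\beta>0$, put
\[
w^h(y)=\pi^h\exp[-L^h(y)/\beta]\Big/\sum_{g\in\cH}\pi^g\exp[-L^g(y)/\beta].
\]
These weights cannot be used to predict $y_i$, because they depend on it. Let $y^{i,s}$ be the vector $y$ with $y_i$ replaced by $s$, and define
\[
\cG_i=\Bigl\{h\in\cH:\ \Bigl|\frac{d}{ds}L^h(y^{i,s})\Bigr|\le\beta\ \text{ for all }s\in[0,1]\Bigr\}.
\]
Let $w_i(s)$ be the distribution $w(y^{i,s})$ conditioned on $\cG_i$. If $\cG_i$ is empty, put $w_i(s)=\pi$. Denote by $\clip$ the projection onto $[0,1]$, applied to vectors componentwise. We first compute a pilot value $s_i$ and then the prediction $\bar y_i$:
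\begin{equation}\label{estimate}
s_i=\sum_{h}w_i^h(0)\clip(\hat y_i^h),\qquad
\bar y_i=\sum_{h,g}w_i^h(s_i)\,w_i^g(s_i)\,p_i^{hg}.
\end{equation}
Here $p^{hg}$ is a leave-one-out vector with values in $[0,1]^N$. It is the smoother $h$ corrected with the help of the smoother $g$, and it is constructed in Lemma~\ref{pair}. The number $\bar y_N$ does not involve $y_N$, so we can define our estimate by
\[
\bar\mu(x)=\bar y_N\quad\text{computed with}\quad X_N=x,\quad y_l=Y_l,\ l\le n .
\]
As in \cite{FW,MVZ}, the point $x$ is treated as a part of the design.

\begin{condition}\label{cond}
There are known numbers $1\le\kappa\le\Lambda$ such that almost surely, for all $h$ and $i$,
\begin{gather}
\|A^h\|\le\kappa,\qquad\|A^h_{\cdot i}\|^2\le\kappa,\label{c1}\\
\min\Bigl\{\|A^h_{\cdot i}\|_1,\ \|A^h_{\cdot i}\|\sqrt{\kappa\log N}\Bigr\}\le\Lambda .\label{c2}
\end{gather}
\end{condition}

For local averaging one may take $\kappa=\Lambda=\gamma$, by \eqref{local}. In general, \eqref{c1} implies \eqref{c2} with $\Lambda=\kappa\sqrt{\log N}$. The matrices need not be symmetric, commute, or be ordered.

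Our main result is as follows.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that, under Condition~\ref{cond} and for $\beta\ge K\Lambda$,
\begin{equation}\label{mainineq}
R(\bar\mu)\le\min_{h\in\cH}\Bigl\{R(\hat\mu^h)+\frac{\beta\log(1/\pi^h)+1}{n+1}\Bigr\}.
\end{equation}
In particular, for $\pi^h=1/M$ and $\beta=K\Lambda$,
\[
R(\bar\mu)\le R^\cH+\frac{C\Lambda\log M}{n}.
\]
If the pairs $(X_i,Y_i)$ are only exchangeable, the same inequalities hold with $R(\hat\mu)$ replaced by the prediction error $\E[Y_N-\hat\mu(X_N)]^2$.
\end{theorem}

The ridge estimates form a continuum. For them we use prior weights of the type introduced in \cite{CGK}; see \eqref{prior} below.

\begin{theorem}\label{thridge}
For every kernel with $k(x,x)\le1$ and every $\lambda_0\ge1$, there is an estimate $\bar\mu$ of the form \eqref{estimate} with the following property. For any distribution on $\mathcal X\times[0,1]$ and all $\lambda\ge\lambda_0$,
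\begin{equation}\label{ridgeineq}
R(\bar\mu)\le R(\hat\mu^\lambda)+\frac Cn\biggl(1+\sqrt{\frac{\log n}{\lambda_0}}\,\biggr)\log\bigl[2+\E\df(\lambda)+nR(\hat\mu^\lambda)\bigr].
\end{equation}
\end{theorem}

The order $\log(M)/n$ in Theorem~\ref{main} cannot be improved, since fixed functions are the special case $A^h=0$. For exchangeable data, the linear dependence on the size of the matrices is also necessary.

\begin{theorem}\label{lower}
For all $n\ge2$, $M\ge2$ and $\kappa\ge1$, there is a family of at most $M$ smoothers with the following property. For every estimate $\tilde\mu$ one can find exchangeable pairs, for which Condition~\ref{cond} holds with $\Lambda=\kappa$, such that
\[
\E[Y_N-\tilde\mu(X_N)]^2\ge\min_h\E[Y_N-\hat\mu^h(X_N)]^2+c\min\Bigl\{1,\frac{\kappa\log M}{n}\Bigr\}.
\]
\end{theorem}

Let us add some comments on these results.

\medskip
\noindent\textbf{Remark 1.} For the nearest neighbor estimates $\hat\mu^k$ in $\mathbb R^d$, Theorem~\ref{main} gives
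\[
R(\bar\mu)\le\min_{1\le k\le n}R(\hat\mu^k)+\frac{C\gamma_d\log n}{n}.
\]
So $R(\bar\mu)\le(1+o(1))R^\cH$ whenever $R^\cH\gg\log(n)/n$. The same bound, with $5^d$ in place of $\gamma_d$, holds for the moving window estimates and the infimum over all bandwidths $h>0$ (see Section~\ref{secmain}). One family may also mix smoothers of different types.

\medskip
\noindent\textbf{Remark 2.} For $\lambda_0\ge\log n$, the remainder term in \eqref{ridgeineq}, multiplied by $n$, is bounded in terms of the oracle alone. It has the logarithmic form found in \cite{CGK} for white Gaussian noise. For $\lambda_0=1$ the remainder term is at most $C\log^{3/2}(n)/n$.

\medskip
\noindent\textbf{Remark 3.} Unbounded responses can be treated as well. The remainder term in \eqref{mainineq} is then replaced by $4[\beta\log(1/\pi^h)+2]\,\E\max_{i\le N}Y_i^2/(n+1)$; see Section~\ref{secmain}.

\medskip
\noindent\textbf{Remark 4.} We do not know whether the factor $\sqrt{\log n}$ is needed when only \eqref{c1} is assumed, or whether the logarithms in \eqref{ridgeineq} can be removed. The estimate is given by explicit matrix formulas. However, the constants resulting from the proof are large, and we make no claim about its practical performance.

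\section{Proofs}

The argument of \cite{LB,CGK} has two steps. First, the risk of the aggregate is bounded by the weighted mean of the unbiased risk estimates. This works because the sensitivity of the weights to the data is compensated by the spread of the estimates. Second, this mean is compared with the oracle risk. For an ordered family, \cite{CGK} does this using the monotonicity of the residual sum of squares. We follow the same plan, and the analogue of the first step is Lemma~\ref{corner}.

The obstacle is that the gradient of $L^h-L^g$ contains the term
\[
z=(A^g-A^h)^\top(y-\hat y^h).
\]
It vanishes for fixed functions, and it is controlled by $\|\hat y^g-\hat y^h\|$ for commuting symmetric matrices without intercepts. In our case it may be large even when $\hat y^g=\hat y^h$. We show that the smoother $h$ can then be improved, and that the improvement pays for the sensitivity of the weights. This is in the spirit of Cohen's result \cite{Co} that nonsymmetric linear estimates of a Gaussian mean are inadmissible.

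\subsection{Auxiliary facts}

Nothing is random in this subsection. The design is fixed, Condition~\ref{cond} holds, and all inequalities are valid for every $y\in[0,1]^N$.

For a pair $h,g\in\cH$ we write
\begin{gather*}
A=A^h,\qquad B=I-A^h,\qquad\Delta=A^g-A^h,\qquad a_i=\|\Delta_{\cdot i}\|,\\
e=y-\hat y^h,\qquad r=y-\clip(\hat y^h),\qquad u=e-r,\qquad f=\hat y^g-\hat y^h,\\
z=\Delta^\top e,\qquad\zeta=A^\top e .
\end{gather*}
We add superscripts when the pair varies. The maps $e$ and $f$ are affine, with linear parts $B$ and $\Delta$. By \eqref{c1},
\begin{equation}\label{norms}
\|B\|\le2\kappa,\qquad\|\Delta\|\le2\kappa,\qquad\|B_{\cdot i}\|^2=1+\|A_{\cdot i}\|^2\le2\kappa,\qquad a_i^2\le4\kappa .
\end{equation}
Also $|r_i|\le1$ and $r_iu_i\ge0$, so that
\begin{equation}\label{clipgain}
\|r\|^2+\|u\|^2\le L^h .
\end{equation}

For nonnegative functions $\Phi,\Psi$ of $y$, we write $\Phi\prec\Psi$ if there is a leave-one-out vector $v$ such that
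\begin{equation}\label{prec}
\Phi+\|v\|^2\le C\bigl(\langle r,v\rangle+\Psi\bigr)
\end{equation}
with an absolute constant $C$. Informally, adding a small multiple of $v$ to $\clip(\hat y^h)$ gains a multiple of $\Phi$ at the cost of a multiple of $\Psi$. The bracket in \eqref{prec} is nonnegative, so $C$ can always be increased.

\begin{lemma}\label{calculus}
The relation $\prec$ has the following properties:
\begin{itemize}
\item[(a)] if $\Phi\le C\Psi$, then $\Phi\prec\Psi$;
\item[(b)] if $\Phi_1\prec\Psi_1$ and $\Phi_2\prec\Psi_2$, then $\Phi_1+\Phi_2\prec\Psi_1+\Psi_2$;
\item[(c)] if $\Phi\prec\Psi$ and $\Psi\prec\Xi$, then $\Phi\prec\Xi$;
\item[(d)] if $\langle r,v\rangle\ge\Phi/C-C\Psi$ and $\|v\|^2\le C(\Phi+\Psi)$ for a leave-one-out vector $v$, then $\Phi\prec\Psi$.
\end{itemize}
\end{lemma}

\textit{Proof.} For (a) take $v=0$. In (b) and (c), let $v_1,v_2$ be the vectors for the two given relations, with a common $C\ge1$. For (b) take $v_1+v_2$. For (c), substituting the second inequality into the first gives
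\[
\Phi+\|v_1\|^2+\|v_2\|^2\le C^2\bigl(\langle r,v_1/C+v_2\rangle+\Xi\bigr),
\]
so $v_1/C+v_2$ works. In (d) we may assume $C\ge1$. The vector $v'=v/(2C)$ then satisfies $\langle r,v'\rangle+\Psi\ge(\Phi+\Psi)/(2C^2)$ and $\Phi+\|v'\|^2\le2(\Phi+\Psi)$.\quad$\blacksquare$

\medskip
The next lemma shows that a small value of an affine function of $y$ can be exploited for prediction.

\begin{lemma}\label{affine}
Let $f_0$ be an affine map with linear part $G$, where $\|G\|\le4\kappa$ and $\|G_{\cdot i}\|^2\le8\kappa$ for all $i$. Then
\[
\frac1\kappa\sum_{i}r_i^2\|G_{\cdot i}\|^2\prec\|f_0\|^2+\|u\|^2 .
\]
\end{lemma}

\textit{Proof.} Put $\rho=4\kappa$ and, for $k\ge0$,
\[
G_k=G(B/\rho)^k,\qquad f_{k+1}=G_ke/\rho,\qquad\alpha_k=1-2^{-k}.
\]
Then $f_k$ is affine with linear part $G_k$, and $\|G_k\|\le2^{-k}\rho$. Hence all series below converge geometrically. Define
\[
\tilde v=\frac1\rho\Bigl[-G^\top f_0+8\sum_{k\ge1}\alpha_k\bigl(G_{k-1}^\top f_k-G_k^\top f_{k-1}\bigr)\Bigr],\qquad
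v_i=\tilde v_i+\frac{\|G_{\cdot i}\|^2}{\rho}\,r_i .
\]
The linear part of each term of the series is antisymmetric, so its diagonal is zero. Therefore $\partial\tilde v_i/\partial y_i=-\|G_{\cdot i}\|^2/\rho$. Since $\partial r_i/\partial y_i=1$, the map $v$ is a leave-one-out vector.

Let $S=\sum_{k\ge1}2^{-k}\|f_k\|^2$ and $\Phi=\rho^{-1}\sum_ir_i^2\|G_{\cdot i}\|^2$. We have
\[
\langle e,\tilde v\rangle=-\langle f_1,f_0\rangle+8\sum_{k\ge1}\alpha_k\bigl(\|f_k\|^2-\langle f_{k+1},f_{k-1}\rangle\bigr).
\]
Bound each inner product by half the sum of the squared norms. Since $\alpha_0=0$, $\alpha_1=1/2$ and $\alpha_k-(\alpha_{k-1}+\alpha_{k+1})/2=2^{-k}/4$, we get
\[
\langle e,\tilde v\rangle\ge-S-\tfrac12\|f_0\|^2+2S-2\|f_0\|^2\ge S-3\|f_0\|^2 .
\]
The bounds on $G_k$ and on the columns of $G$ give
\[
\|\tilde v\|\le5\|f_0\|+20\sum_{k\ge1}2^{-k}\|f_k\|\le5\|f_0\|+20\sqrt S,\qquad\|v-\tilde v\|^2\le2\Phi .
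\]
Consequently $\|v\|^2\le C(\Phi+S+\|f_0\|^2)$ and
\[
\langle r,v\rangle=\Phi+\langle e,\tilde v\rangle-\langle u,\tilde v\rangle\ge\Phi+S/2-C\bigl(\|f_0\|^2+\|u\|^2\bigr).
\]
By Lemma~\ref{calculus}(d), $\Phi+S\prec\|f_0\|^2+\|u\|^2$, which implies the assertion.\quad$\blacksquare$

\medskip
We now turn to the vector $z$. Denote
\[
Z=\sum_ir_i^2z_i^2,\qquad F=\sum_ir_i^2a_i^2 .
\]

\begin{lemma}\label{transpose}
We have $\ Z/\kappa^2+F/\kappa\prec\|f\|^2+\|u\|^2$.
\end{lemma}

\textit{Proof.} Lemma~\ref{affine} with $f_0=f$ gives
\begin{equation}\label{F1}
F/\kappa\prec\|f\|^2+\|u\|^2 .
\end{equation}
Apply it again with $f_0=\kappa^{-1/2}\diag(a_1,\ldots,a_N)\,e$. Its assumptions hold by \eqref{norms}, and $\|f_0\|^2\le2F/\kappa+8\|u\|^2$. Thus
\begin{equation}\label{F2}
F'/\kappa^2\prec F/\kappa+\|u\|^2,\qquad\text{where}\quad F'=\sum_{i,l}a_i^2B_{il}^2r_l^2 .
\end{equation}

Let $J=\Delta^\top B$ be the linear part of $z$. By \eqref{norms}, its $i$-th row has norm at most $2\kappa a_i$, and $\|J_{\cdot l}\|^2\le8\kappa^3$. Put $r_{il}=\min_{s\in[0,1]}|r_i(y^{l,s})|$ and
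\[
\tilde v_l=\sum_i\Delta_{li}r_i^2z_i,\qquad v_l=\sum_i\Delta_{li}r_{il}^2(z_i-J_{il}r_l).
\]
Neither $r_{il}$ nor $z_i-J_{il}r_l$ depends on $y_l$, so $v$ is a leave-one-out vector. Moreover,
\[
\langle e,\tilde v\rangle=Z,\qquad\|\tilde v\|\le2\kappa\sqrt Z .
\]
As a function of $y_l$, the residual $r_i$ is Lipschitz with constant $|B_{il}|$. Hence $0\le r_i^2-r_{il}^2\le2|r_i||B_{il}|$, and
\begin{equation}\label{diff}
|v_l-\tilde v_l|\le\sum_i|\Delta_{li}|\bigl(2|B_{il}||r_iz_i|+r_i^2|J_{il}|\bigr).
\end{equation}
Multiply \eqref{diff} by $|r_l|\le1$, sum, and apply the Cauchy--Schwarz inequality in $l$. This gives
\[
|\langle r,v-\tilde v\rangle|\le2\sum_i|r_iz_i|\,a_i\Bigl(\sum_lB_{il}^2r_l^2\Bigr)^{1/2}+2\kappa F\le2\sqrt{ZF'}+2\kappa F .
\]
The Cauchy--Schwarz inequality in $i$, applied to \eqref{diff}, gives
\[
\|v-\tilde v\|^2\le2\sum_{l,i}\Delta_{li}^2\bigl(4\|B_{\cdot l}\|^2r_i^2z_i^2+\|J_{\cdot l}\|^2r_i^4\bigr)\le64\kappa^2Z+16\kappa^3F .
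\]
Therefore $\|v\|^2\le C(\kappa^2Z+\kappa^3F)$ and
\[
\langle r,v\rangle\ge Z-2\kappa\|u\|\sqrt Z-2\sqrt{ZF'}-2\kappa F\ge Z/2-C\bigl(\kappa^2\|u\|^2+F'+\kappa F\bigr).
\]
Lemma~\ref{calculus}(d), applied to $v/\kappa^2$, yields $Z/\kappa^2\prec\|u\|^2+F'/\kappa^2+F/\kappa$. It remains to combine this with \eqref{F1} and \eqref{F2} by Lemma~\ref{calculus}(a)--(c).\quad$\blacksquare$

\medskip
The following lemma will control the weight of the smoothers outside $\cG_i$. Write $t_+=\max(t,0)$ and
\[
U=\sum_i(|\zeta_i|-8\Lambda)_+^2 .
\]

\begin{lemma}\label{tails}
We have $\ U/\kappa^2\prec\|u\|^2+1$.
\end{lemma}

\textit{Proof.} Let $q=\log N\ge1$ and $\mathcal I=\{i:\ \kappa\|A_{\cdot i}\|^2\le\Lambda^2/q\}$. For $i\notin\mathcal I$, \eqref{c2} gives $\|A_{\cdot i}\|_1\le\Lambda$, whence $|\zeta_i|\le\Lambda+|(A^\top u)_i|$. These indices contribute at most $\kappa^2\|u\|^2$ to $U$.

Let $\phi$ be the odd function with derivative $\phi'(t)=\min\{1,|t|/(8\Lambda)\}^q$. Since $\phi'(\theta t)\ge\theta^q\phi'(t)$ for $\theta\in[0,1]$, we have
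\[
(|t|-8\Lambda)_+\le|\phi(t)|\le|t|,\qquad t\phi(t)\ge\frac{t^2\phi'(t)}{q+1}\ge\frac{t^2\phi'(t)}{2q}.
\]
Put
\[
T=\sum_{i\in\mathcal I}\zeta_i\phi(\zeta_i),\qquad T'=\kappa\sum_{i\in\mathcal I}\|A_{\cdot i}\|^2\phi'(\zeta_i).
\]
Then $\sum_{i\in\mathcal I}\phi^2(\zeta_i)\le T$ and $U\le T+\kappa^2\|u\|^2$. If $|\zeta_i|\ge8\Lambda/{\rm e}$, then $\zeta_i\phi(\zeta_i)\ge4\Lambda^2\phi'(\zeta_i)/q$. Otherwise $\phi'(\zeta_i)\le1/N$. Hence
\[
T'\le T/4+\kappa^2 .
\]

Let $\zeta_{il}$ be the point of the interval $\{\zeta_i(y^{l,s}):\ s\in[0,1]\}$ closest to zero, and define
\[
\tilde v_l=\sum_{i\in\mathcal I}A_{li}\phi(\zeta_i),\qquad v_l=\sum_{i\in\mathcal I}A_{li}\phi(\zeta_{il}).
\]
Then $v$ is a leave-one-out vector, $\langle e,\tilde v\rangle=T$, and $\|\tilde v\|\le\kappa\sqrt T$.

The linear part of $\zeta$ is $J=A^\top B$. Its $i$-th row has norm at most $2\kappa\|A_{\cdot i}\|$, and $\|J_{\cdot l}\|^2\le2\kappa^3$. Since $\zeta_{il}$ lies between $0$ and $\zeta_i$,
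\[
|v_l-\tilde v_l|\le\sum_{i\in\mathcal I}|A_{li}||J_{il}|\phi'(\zeta_i).
\]
The Cauchy--Schwarz inequality in $l$ and in $i$ gives, respectively,
\[
|\langle r,v-\tilde v\rangle|\le2T',\qquad\|v-\tilde v\|^2\le2\kappa^2T'.
\]
Thus $\|v\|^2\le C\kappa^2(T+\kappa^2)$ and
\[
\langle r,v\rangle\ge T-\kappa\|u\|\sqrt T-2T'\ge T/4-\kappa^2\|u\|^2-2\kappa^2 .
\]
Lemma~\ref{calculus}(d), applied to $v/\kappa^2$, gives $T/\kappa^2\prec\|u\|^2+1$, and the assertion follows.\quad$\blacksquare$

\medskip
We can now construct the corrected smoothers. Let
\[
Q^{hg}=\frac{Z+\kappa F+U}{\kappa^2}+\|f\|^2+\|u\|^2 .
\]

\begin{lemma}\label{pair}
For all $h,g\in\cH$ there is a leave-one-out vector $p^{hg}$ with values in $[0,1]^N$ such that
\begin{equation}\label{pairineq}
\|y-p^{hg}\|^2+\frac14\|p^{hg}-\hat y^h\|^2+cQ^{hg}\le L^h+\frac1{16}\|\hat y^g-\hat y^h\|^2+1 .
\end{equation}
\end{lemma}

\textit{Proof.} By Lemmas~\ref{calculus}, \ref{transpose} and \ref{tails}, we have $Q^{hg}\prec\Psi$ with $\Psi=\|f\|^2+\|u\|^2+1$. So there are a leave-one-out vector $v$ and an absolute constant $\theta\in(0,1/32]$ such that
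\[
\langle r,v\rangle\ge\theta\bigl(Q^{hg}+\|v\|^2\bigr)-\Psi .
\]
Put
\[
p^{hg}=\clip\bigl[\clip(\hat y^h)+\theta v\bigr].
\]
Then
\[
\|y-p^{hg}\|^2\le\|r-\theta v\|^2\le\|r\|^2+\Psi/16-2\theta^2Q^{hg}-\theta^2\|v\|^2 .
\]
Also $\|p^{hg}-\hat y^h\|^2\le2\theta^2\|v\|^2+2\|u\|^2$. Together with \eqref{clipgain}, these bounds give \eqref{pairineq} with $c=2\theta^2$.\quad$\blacksquare$

\medskip
The vector $v$ in this proof is a linear combination, with absolute coefficients, of four explicit vectors. Two come from Lemma~\ref{affine}, and the other two are the vectors $v/\kappa^2$ from Lemmas~\ref{transpose} and \ref{tails}. All four are Borel functions of $(y,A^h,b^h,A^g,b^g)$ and commute with permutations of the indices. Hence the map \eqref{estimate} is also measurable and commutes with permutations.

The next lemma bounds the effect of replacing $y_i$ by the pilot value. For probability vectors $\nu,\nu'$, let $d^2(\nu,\nu')=\sum_h(\sqrt{\nu^h}-\sqrt{\nu'^h})^2$. From now on $w=w(y)$, and for a function $\psi$ of the pair $(h,g)$ we write $\omega[\psi]=\sum_{h,g}w^hw^g\psi^{hg}$.

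\begin{lemma}\label{stability}
If $\beta\ge44\Lambda$, then
\[
\sum_id^2\bigl(w,w_i(s_i)\bigr)\le\frac{C\kappa^2}{\beta^2}\,\omega[Q].
\]
\end{lemma}

\textit{Proof.} Put $\eta^h=(B^h)^\top e^h=r^h+u^h-\zeta^h$. Then
\begin{equation}\label{quadratic}
L^h(y^{i,s})=L^h(y)+2(s-y_i)\eta_i^h+(s-y_i)^2\|B^h_{\cdot i}\|^2 .
\end{equation}
For $s\in[0,1]$, the derivative in $s$ is bounded in absolute value by
\[
2\bigl(1+|u_i^h|+|\zeta_i^h|+2\kappa\bigr)\le22\Lambda+2|u_i^h|+2(|\zeta_i^h|-8\Lambda)_+ .
\]
So $h\notin\cG_i$ implies $|u_i^h|+(|\zeta_i^h|-8\Lambda)_+\ge\beta/4$. For $\epsilon_i=\sum_{h\notin\cG_i}w^h$ we obtain
\begin{equation}\label{eps}
\sum_i\epsilon_i\le32\beta^{-2}\,\omega\bigl[\|u\|^2+U\bigr]\le32\kappa^2\beta^{-2}\,\omega[Q].
\end{equation}

If $\epsilon_i>1/2$, then $d^2(w,w_i(s_i))\le2\le4\epsilon_i$. Suppose that $\epsilon_i\le1/2$. Let $\nu=w_i(y_i)$, which is $w$ conditioned on $\cG_i$. Then $\nu^h\le2w^h$ and $d^2(w,\nu)\le2\epsilon_i$.

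For $h\in\cG_i$, the function $L^h(y^{i,s})/\beta$ varies by at most one over $s\in[0,1]$. Thus $w_i^h(0)\le{\rm e}^2\nu^h$. Since $\delta=s_i-y_i$ equals $-\sum_hw_i^h(0)r_i^h$, Jensen's inequality gives
\begin{equation}\label{pilot}
\delta^2\le{\rm e}^2\sum_h\nu^h(r_i^h)^2 .
\end{equation}
By \eqref{quadratic}, $w_i^h(s_i)$ is proportional to $\nu^h\exp[-\delta(m^h-\bar m)]$, where
\[
m^h=\bigl(2\eta_i^h+\delta\|B^h_{\cdot i}\|^2\bigr)/\beta,\qquad\bar m=\sum_h\nu^hm^h,
\]
and $|\delta m^h|\le1$ on $\cG_i$. Normalizing a vector at most doubles its distance to a given unit vector. Hence
\[
d^2\bigl(\nu,w_i(s_i)\bigr)\le4\sum_g\nu^g\bigl({\rm e}^{-\delta(m^g-\bar m)/2}-1\bigr)^2\le{\rm e}^2\delta^2\sum_g\nu^g(m^g-\bar m)^2 .
\]
The last sum does not decrease if $\bar m$ is replaced by any $m^h$. With \eqref{pilot} and the triangle inequality, we arrive at
\begin{equation}\label{onesite}
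d^2\bigl(w,w_i(s_i)\bigr)\le4\epsilon_i+C\sum_{h,g}w^hw^g(r_i^h)^2(m^h-m^g)^2 .
\end{equation}

Finally, $\eta^h-\eta^g=z+(B^g)^\top f$ and $\bigl|\|B^h_{\cdot i}\|^2-\|B^g_{\cdot i}\|^2\bigr|\le2\sqrt\kappa\,a_i$. Therefore
\[
\beta^2r_i^2(m^h-m^g)^2\le12\Bigl\{r_i^2z_i^2+[(B^g)^\top f]_i^2+\kappa r_i^2a_i^2\Bigr\}.
\]
The sum of the right-hand side over all $i$ is at most $12(Z+4\kappa^2\|f\|^2+\kappa F)\le48\kappa^2Q^{hg}$. The lemma now follows from \eqref{eps} and \eqref{onesite}.\quad$\blacksquare$

\medskip
The following deterministic inequality replaces Lemma~2.2 of \cite{CGK}. For fixed functions with values in $[0,1]$, an inequality of this kind is the main step in \cite{HRW}.

\begin{lemma}\label{corner}
There is an absolute constant $K$ such that for $\beta\ge K\Lambda$
\[
\|y-\bar y\|^2\le\sum_{h\in\cH}w^h(y)L^h(y)+1 .
\]
\end{lemma}

\textit{Proof.} Denote
\[
\tilde p=\omega[p],\qquad V_i=\omega\bigl[(p_i-\tilde p_i)^2\bigr],\qquad V=\sum_iV_i,\qquad d_i=d\bigl(w,w_i(s_i)\bigr).
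\]
Regard $\omega=w\otimes w$ and $\omega_i=w_i(s_i)\otimes w_i(s_i)$ as distributions on pairs. Then $d^2(\omega,\omega_i)\le2d_i^2$, and
\[
\bar y_i-\tilde p_i=\sum_{h,g}(\omega_i^{hg}-\omega^{hg})(p_i^{hg}-\tilde p_i).
\]
We use the identity $\omega_i-\omega=(\sqrt{\omega_i}-\sqrt\omega)^2+2\sqrt\omega(\sqrt{\omega_i}-\sqrt\omega)$ and the bound $|p_i^{hg}-\tilde p_i|\le1$. They give
\[
|\bar y_i-\tilde p_i|\le2d_i^2+2\sqrt{2V_i}\,d_i\le V_i/4+10d_i^2 .
\]
Since $y_i,\bar y_i,\tilde p_i\in[0,1]$, we have $(y_i-\bar y_i)^2\le(y_i-\tilde p_i)^2+2|\bar y_i-\tilde p_i|$. Also $\|y-\tilde p\|^2=\omega[\|y-p\|^2]-V$. Thus
\begin{equation}\label{mix}
\|y-\bar y\|^2\le\omega\bigl[\|y-p\|^2\bigr]-V/2+20\sum_id_i^2 .
\end{equation}

Under $\omega$, the vectors $\hat y^h$ and $\hat y^g$ are independent and identically distributed. Hence
\[
\omega\bigl[\|\hat y^g-\hat y^h\|^2\bigr]\le2\omega\bigl[\|\hat y^h-\tilde p\|^2\bigr]\le4\omega\bigl[\|\hat y^h-p^{hg}\|^2\bigr]+4V .
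\]
Averaging \eqref{pairineq}, we therefore get
\[
\omega\bigl[\|y-p\|^2\bigr]\le\sum_hw^hL^h+V/4+1-c\,\omega[Q].
\]
Substitute this into \eqref{mix} and apply Lemma~\ref{stability}:
\[
\|y-\bar y\|^2\le\sum_hw^hL^h+1-\bigl(c-C\kappa^2/\beta^2\bigr)\omega[Q].
\]
Since $\kappa\le\Lambda$, the last bracket is nonnegative if $K\ge44$ is large enough.\quad$\blacksquare$

\subsection{Proof of Theorem \ref{main}}\label{secmain}

Let $\mathcal K$ be the Kullback--Leibler divergence. The weights $w(y)$ minimize $\sum_h\nu^hL^h(y)+\beta\mathcal K(\nu,\pi)$ over probability vectors $\nu$, and $\mathcal K(w,\pi)\ge0$. Take for $\nu$ the distribution $\pi$ conditioned on a nonempty set $\cJ\subset\cH$. Lemma~\ref{corner} then gives
\begin{equation}\label{determ}
\|y-\bar y\|^2\le\sum_{h\in\cJ}\frac{\pi^h}{\pi(\cJ)}L^h(y)+\beta\log\frac1{\pi(\cJ)}+1 .
\end{equation}

Put $y=(Y_1,\ldots,Y_N)$. Our construction commutes with permutations, so $\bar y_i$ is the value at $X_i$ of $\bar\mu$ computed from the other $n$ pairs. (On the null set of designs where Condition~\ref{cond} fails, we set $\bar y=0$.) By exchangeability,
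\[
\E\|y-\bar y\|^2=N\,\E[Y_N-\bar\mu(X_N)]^2,\qquad\E L^h(y)=N\,\E[Y_N-\hat\mu^h(X_N)]^2 .
\]
So \eqref{determ} with $\cJ=\{h\}$ proves the assertion for prediction errors. For independent pairs we subtract $\E\xi_N^2$ from both sides and obtain \eqref{mainineq}.\quad$\blacksquare$

\medskip
The same argument allows $\cH$ and $\pi$ to be symmetric functions of the design $X=(X_1,\ldots,X_N)$. For independent pairs, put
\[
R_X^h=\sum_{i=1}^N\E\bigl\{[\hat y_i^h-\mu(X_i)]^2\bigm|X\bigr\},
\]
and define $\bar R_X$ in the same way from $\bar y$. Then $\E\bar R_X=NR(\bar\mu)$, and $\E R_X^h=NR(\hat\mu^h)$ for every fixed $h$. Given $X$, the $i$-th component of a leave-one-out vector is independent of $Y_i$. Hence
\begin{equation}\label{unbiased}
\E[L^h\mid X]=R_X^h+\sum_i\E[\xi_i^2\mid X],
\end{equation}
and likewise for $\bar y$. So \eqref{determ} implies that, for any nonempty $\cJ$ depending only on $X$,
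\begin{equation}\label{conditional}
\bar R_X\le\max_{h\in\cJ}R_X^h+\beta\log\frac1{\pi(\cJ)}+1 .
\end{equation}

For the moving window estimates, $A^h$ takes at most $N^2$ values as $h$ runs over $(0,\infty)$. The uniform prior on these values and \eqref{conditional} give the bound stated in Remark~1.

To justify Remark~3, notice that an affine change of the responses does not affect the matrices $A^h$. So \eqref{determ} holds on the cube $[-m,m]^N$, with the last two terms multiplied by $4m^2$. For an arbitrary $y\in\mathbb R^N$, predict $y_i$ by the rule for $m=m_i=\max_{l\ne i}|y_l|$, and by zero if $m_i=0$. We have $m_i=\max_l|y_l|$ for all indices but at most one. The squared error at the exceptional index is at most $4\max_ly_l^2$.

\subsection{Proof of Theorem \ref{thridge}}

By \eqref{ridgenorm}, the estimates with $\lambda\ge\lambda_0$ satisfy Condition~\ref{cond} with $\kappa=2$ and $\Lambda=2+\sqrt{8\log(N)/\lambda_0}$. We take $\beta=K\Lambda$ and index the family by
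\[
\tau(\lambda)=(1+1/\lambda)\df(\lambda).
\]

We first show that the risk cannot grow quickly in $\tau$. Let a dot denote $\lambda\,d/d\lambda$, and put $\varepsilon=(I-H)y$, so that $e=D^{-1}\varepsilon$. Since $\dot H=-H(I-H)$, we have $\dot\varepsilon=H\varepsilon$ and $\dot D_{ii}\ge0$. Therefore
\[
\dot L^\lambda=2\langle\varepsilon,H\varepsilon\rangle+2\bigl\langle(D^{-2}-I)\varepsilon,H\varepsilon\bigr\rangle-2\sum_ie_i^2\dot D_{ii}/D_{ii}.
\]
The first term is the derivative of the residual sum of squares, and it is at least $2\|H\varepsilon\|^2$. So the sum of the first two terms is at least $-\|(D^{-2}-I)\varepsilon\|^2/2$. Since $D_{ii}\ge1/2$,
\[
|(D_{ii}^{-2}-1)\varepsilon_i|=H_{ii}\frac{1+D_{ii}}{D_{ii}}|e_i|\le3H_{ii}|e_i|.
\]
Thus
\[
-\dot L^\lambda\le5\sum_i(H_{ii}^2+\dot D_{ii})e_i^2 .
\]
Next, $\E[e_i^2\mid X]\le1+R_X^\lambda$, and $H_{ii}\le1/\lambda$ implies $\sum_i(H_{ii}^2+\dot D_{ii})\le-\dot\tau$. With \eqref{unbiased} we obtain $-\dot R_X^\lambda\le-5\dot\tau\,(1+R_X^\lambda)$. Integration yields
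\begin{equation}\label{onesided}
1+R_X^{\lambda'}\le(1+R_X^\lambda)\exp\bigl\{5[\tau(\lambda')-\tau(\lambda)]\bigr\},\qquad\lambda_0\le\lambda'\le\lambda .
\end{equation}

We now choose $\cH$ and $\pi$. If $\Gamma=0$, then $\hat y^\lambda=0$ for all $\lambda$, and we take $\cH=\{\lambda_0\}$. Otherwise $\tau$ decreases continuously and strictly to zero. Let $m=\lceil N\tau(\lambda_0)\rceil\le N^2$, and define $\cH=\{\lambda_1,\ldots,\lambda_m\}$ by $\tau(\lambda_j)=\min\{j/N,\tau(\lambda_0)\}$. Put
\begin{equation}\label{prior}
\pi^j=\frac1{1+(j-1)/N}-\frac1{1+j/N},\quad j<m,\qquad\pi^m=\frac1{1+(m-1)/N}.
\end{equation}
Both $\cH$ and $\pi$ are symmetric functions of the design. The distribution $\pi$ is the image of the density $(1+t)^{-2}$, $t>0$, under the map $j(t)=\min\{m,\lceil Nt\rceil\}$.

Fix $\lambda\ge\lambda_0$, and let
\[
\epsilon=1/(1+R_X^\lambda),\qquad\cJ=\bigl\{j(t):\ \tau(\lambda)\le t\le\tau(\lambda)+\epsilon\bigr\}.
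\]
Then $\pi(\cJ)\ge\epsilon/[2+\tau(\lambda)]^2$, and $0\le\tau(\lambda_j)-\tau(\lambda)\le\epsilon+1/N$ for $j\in\cJ$. By \eqref{ridgenorm}, $R_X^\lambda\le9N$. So \eqref{onesided} gives
\[
R_X^{\lambda_j}\le R_X^\lambda+C(1+R_X^\lambda)(\epsilon+1/N)\le R_X^\lambda+C,\qquad j\in\cJ .
\]
Substituting these bounds into \eqref{conditional} and using $\tau\le2\df$, we get
\[
\bar R_X\le R_X^\lambda+C+\beta\log(1+R_X^\lambda)+2\beta\log[2+2\df(\lambda)].
\]
This also holds when $\Gamma=0$. Taking expectations and applying Jensen's inequality, we obtain \eqref{ridgeineq}.\quad$\blacksquare$

\subsection{Proof of Theorem \ref{lower}}

Let $\mathcal X=\{1,\ldots,N\}$, let $(X_1,\ldots,X_N)$ be a uniformly random permutation of $\mathcal X$, and let $Y_i=y_{X_i}$ for some $y\in\{0,1\}^N$. These pairs are exchangeable.

Let $m=2q+1$ be the largest odd integer not exceeding $\min(\kappa,N)$. Choose $k=\min\{\lfloor\log_2M\rfloor,\lfloor N/m\rfloor\}$ disjoint blocks $I_1,\ldots,I_k\subset\mathcal X$ of size $m$. For $h\in\{q,q+1\}^k$, define
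\[
\hat\mu^h(x)=h_j-\sum_{l=1}^nY_l\mathbf 1\{X_l\in I_j\},\qquad x\in I_j,
\]
and put $\hat\mu^h=0$ outside the blocks. Each of $\|A^h\|$, $\|A^h_{\cdot i}\|^2$ and $\|A^h_{\cdot i}\|_1$ is at most $m-1$. So Condition~\ref{cond} holds with $\Lambda=\kappa$.

Draw $y$ uniformly from the binary vectors that vanish outside the blocks and have all block sums in $\{q,q+1\}$. For every such $y$, one of the smoothers has zero prediction error. On the other hand, fix $x\in I_j$. The other coordinates in $I_j$ sum to $q$ with probability $(q+1)/(2q+1)\ge1/2$. In this case $y_x$, given all the other coordinates, is uniform on $\{0,1\}$. Hence the prediction error of any estimate, averaged over $y$, is at least
\[
\frac{km}{8N}\ge c\min\Bigl\{1,\frac{\kappa\log M}{n}\Bigr\}.
\]
So this bound holds for at least one $y$.\quad$\blacksquare$

\end{document}
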